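\documentclass[11pt,a4paper]{amsart}

\usepackage{amsfonts,amssymb,amsmath}

\newcommand{\Conv}{\operatorname{Conv}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\MV}{\operatorname{MV}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\mah}{\operatorname{m}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Dang}{\Delta_{\rm ang}}

\def\B{\mathbb{B}}
\def\C{\mathbb{C}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\Z{\mathbb{Z}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cE{{\mathcal E}}
\def\cM{{\mathcal M}}
\def\ii{{\rm i}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{exmpl}{Example}[section]
\newtheorem{rem}[exmpl]{Remark}

\newenvironment{Proof}[1]{\medskip\noindent{\it #1}}{\hfill\mbox{$\Box$}\medskip}

\begin{document}

\title{The angle discrepancy of a sparse polynomial system}
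\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the angle discrepancy of the solutions of $n$ Laurent
polynomial equations in $n$ variables is at most
$\sqrt2\,n^{3/4}\eta^{1/2}$, where $\eta$ is the Erd\H{o}s--Tur\'an size
of the system. This answers a question of D'Andrea, Galligo and Sombra,
and the constant is optimal for every $n$. We also show that the
proportion of positive solutions is $O(\eta^{n/(n+1)})$, with an optimal
exponent.
\end{abstract}

\maketitle

\setcounter{section}{1}

Let $f=(f_1,\dots,f_n)$ be a system of complex Laurent polynomials in
$z_1,\dots,z_n$, with exponents in nonempty finite sets
$\cA_1,\dots,\cA_n\subset\Z^n$. Put $Q_i:=\Conv(\cA_i)$ and
$D:=\MV(Q_1,\dots,Q_n)$, where the mixed volume satisfies
$\MV(P,\dots,P)=n!\,\vol(P)$. For a primitive vector $v\in\Z^n$, the
{\em directional resultant} $\Res_v(f)$ is the sparse resultant, for the
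lattice $v^\perp\cap\Z^n$, of the parts of $f_1,\dots,f_n$ supported on the
faces of $Q_1,\dots,Q_n$ where $\langle v,\cdot\rangle$ is minimal. It
equals $\pm1$ for all but finitely many $v$. Sparse resultants are taken
with multiplicity, as in \cite{DS15}.

A theorem of Erd\H{o}s and Tur\'an \cite{ET50} says that the roots of a
univariate polynomial have nearly equidistributed arguments, provided
that the polynomial is not much larger on the unit circle than its extreme
coefficients. D'Andrea, Galligo and Sombra \cite{DGS14} extended it to
systems, with the directional resultants in the role of the extreme
coefficients. Their result is used to count real solutions and to study
integer and random systems, see \cite{DGS14}, \cite{BC23}.

\bigskip

As in \cite{DGS14}, we suppose throughout that $D\ge1$ and that no
directional resultant vanishes. By Bernstein's theorem, $f$ then has
finitely many zeros $\xi\in(\C^\times)^n$, and their multiplicities $m_\xi$
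add up to $D$. Set $\T:=\R/2\pi\Z$, let $\mu$ be the Haar probability
measure of $\T^n$, and let $\nu$ be the probability measure on $\T^n$ to
which each zero $\xi$ contributes a mass $m_\xi/D$ at $\arg\xi$. The {\em
angle discrepancy} is
$$
\Dang(f):=\sup_B|\nu(B)-\mu(B)|,
$$
where $B$ runs over the boxes $\prod_j(\alpha_j,\beta_j]$ with
$-\pi\le\alpha_j<\beta_j\le\pi$.

Write $\|f_i\|_{\sup}$ for the maximum of $|f_i|$ on the unit polycircle.
For a unit vector $w\in\R^n$, let $D_{w,i}$ be the $(n-1)$-dimensional
mixed volume of the orthogonal projections to $w^\perp$ of the $Q_j$ with
$j\ne i$, and set
$$
\eta_w(f):=\frac1D\Big(\sum_{i=1}^nD_{w,i}\log\|f_i\|_{\sup}
-\frac12\sum_v|\langle v,w\rangle|\,\log|\Res_v(f)|\Big).
$$
The {\em Erd\H{o}s--Tur\'an size} of $f$ is
$\eta(f):=\sup_{|w|=1}\eta_w(f)$. For a single polynomial
$a_0+\dots+a_dz^d$ it is the classical quantity
$\frac1d\log\big(\|f\|_{\sup}/\sqrt{|a_0a_d|}\big)$.

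\smallskip

Our principal result is the sharp Erd\H{o}s--Tur\'an inequality in every
dimension.

\begin{thm}\label{disc}
For every $n\ge1$,
$$
\Dang(f)\,\le\,\sqrt2\;n^{3/4}\,\eta(f)^{1/2}.
$$
For no $n$ can the constant $\sqrt2\,n^{3/4}$ be replaced by a smaller one.
\end{thm}

For $n\ge2$, the best previous estimate that we know of is
\begin{equation}\label{old}
\Dang(f)\le66\,n\,2^n\big(18+\log^+(\eta(f)^{-1})\big)^{\frac23(n-1)}\,
\eta(f)^{1/3}
\end{equation}
from \cite[Thm.~1.4]{DGS14}. Right after stating it, its authors ask
whether $\Dang(f)\le c(n)\,\eta(f)^{1/2}$ holds for some constant $c(n)$.
Theorem~\ref{disc} says that it does, and determines the least $c(n)$.

For $n=1$ the statement is not new. The constant $16$ of \cite{ET50} was
lowered in \cite{Gan54}, \cite{Sou19} and \cite{Car21}. Amoroso and
Mignotte \cite{AM96} showed that it cannot go below $\sqrt2$, and Shu and
Wang \cite{SW21} reached that value by a study of energy minimizers. We do
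not use their theorem, and so we obtain another proof of it.

\medskip

For the solutions with a prescribed argument there is a better exponent.

\begin{thm}\label{pos}
For every $t\in\T^n$,
$$
\nu(\{t\})\,\le\,2\sqrt e\;\eta(f)^{\frac n{n+1}}.
$$
In particular, $f$ has at most $2\sqrt e\,\eta(f)^{\frac n{n+1}}D$ zeros in
$(\R_{>0})^n$, counted with multiplicity. For no $n$ does such a bound hold
with a larger exponent, whatever the constant.
\end{thm}

This extends to systems the bound of Schmidt, Schur and Erd\H{o}s--Tur\'an
for the number of positive roots, see \cite{ET50}, \cite{SW21}. The bound
for the proportion of positive solutions in \cite{DGS14} is the right-hand
side of (\ref{old}).

\medskip

The proof of (\ref{old}) applies the univariate theorem to the image of the
solutions under each monomial, and then sums a Fourier series; see
\cite[App.~A]{CD24} for a related argument on Galois orbits. We shall
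instead evaluate at the solutions one auxiliary Laurent polynomial $g$,
adapted to the set under study. The product of these values is controlled
by the next lemma, in which
$\mah(g):=\int_{\T^n}\log|g(e^{\ii\theta})|\,d\mu$ is the Mahler measure.

\begin{lem}\label{res}
Let $\cA_0\subset\Z^n$ be a finite set containing $0$ and the standard basis
$e_1,\dots,e_n$, let $Q_0:=\Conv(\cA_0)$, and let $g\ne0$ be a Laurent
polynomial with exponents in $\cA_0$. Then
$$
\log\big|\Res_{\cA_0,\dots,\cA_n}(g,f_1,\dots,f_n)\big|\,\le\,
D\,\mah(g)+\sum_{i=1}^n\MV_i(Q_0)\,\log\|f_i\|_{\sup},
$$
where $\MV_i(K):=\MV(K,Q_1,\dots,Q_{i-1},Q_{i+1},\dots,Q_n)$.
\end{lem}

Sombra \cite[Lem.~1.3]{Som04} proved this inequality, for essential
families, with the $\ell_1$-norms of all $n+1$ polynomials. His idea is to
raise the polynomials to high powers: the resultant is raised to a still
higher power, and a rough bound for its height becomes negligible. We use
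the same idea, but we raise $g$ to a much smaller power than the $f_i$.
This is what produces the Mahler measure, and hence the Haar measure in our
theorems. The lemma is also close to the local estimates behind the
arithmetic Bernstein--Kushnirenko inequalities of \cite{Mai00} and
\cite{MS19}, which come from Arakelov geometry.

\medskip

We first derive the upper bounds in the two theorems from Lemma~\ref{res},
and then prove the lemma. The optimality statements are proved in
Examples~\ref{ex1} and~\ref{ex2}.

For a compact convex set $K\subset\R^n$ put
$h_K(v):=\min_{a\in K}\langle v,a\rangle$ and
$$
\Lambda(K):=\frac1D\Big(\sum_{i=1}^n\MV_i(K)\log\|f_i\|_{\sup}
+\sum_vh_K(v)\log|\Res_v(f)|\Big).
$$
The Poisson formula \cite[Thm.~1.1]{DS15} reads
$$
\Res_{\cA_0,\dots,\cA_n}(g,f_1,\dots,f_n)
=\pm\prod_v\Res_v(f)^{-h_{Q_0}(v)}\prod_\xi g(\xi)^{m_\xi},
$$
so the conclusion of Lemma~\ref{res} is equivalent to
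\begin{equation}\label{jensen}
\frac1D\sum_\xi m_\xi\log|g(\xi)|\,\le\,\mah(g)+\Lambda(Q_0).
\end{equation}

Since the $Q_j$ are polytopes, $\MV_i(K)$ is a fixed linear combination of
finitely many values of $h_K$ \cite[Sec.~5.1]{Sch14}. The same is then true
of $\Lambda(K)$. In particular, $\Lambda$ is positively homogeneous and
continuous for the Hausdorff metric. For the segment $K=[-w/2,w/2]$ we have
$h_K(v)=-|\langle v,w\rangle|/2$ and $\MV_i(K)=D_{w,i}$, so
$\Lambda(K)=\eta_w(f)$. By linearity, if
$-h_K(v)=\int|\langle v,w\rangle|\,d\rho(w)$ for a probability measure
$\rho$ on the unit sphere, then $\Lambda(K)\le2\,\eta(f)$.

Fix any $\eta>0$ with $\eta\ge\eta(f)$. It is enough to prove the two bounds
with $\eta$ in place of $\eta(f)$; as $\Dang(f)>0$, this also shows that
$\eta(f)>0$. We use two measures $\rho$. The uniform one gives a ball of
radius $\kappa:=\int|w_1|\,d\rho$. For a standard Gaussian vector $X$ of
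$\R^n$ we have $\sqrt{2/\pi}=\E|X_1|=\kappa\,\E|X|\le\kappa\sqrt n$. The
uniform measure on the $2^n$ points $\varepsilon/\sqrt n$,
$\varepsilon\in\{\pm1\}^n$, gives $Y/\sqrt n$, where $Y$ is the zonotope with
$$
-h_Y(v)=2^{-n}\sum_\varepsilon|\langle v,\varepsilon\rangle|\ge\max_j|v_j|.
$$
Thus $Y$ contains the points $\pm e_j$. Writing $\B$ for the Euclidean unit
ball, we get
\begin{equation}\label{bodies}
\Lambda(\B)\le\sqrt{2\pi n}\;\eta,\qquad\Lambda(Y)\le2\sqrt n\;\eta.
\end{equation}

Let $|\cdot|_\T$ denote the distance to $0$ in $\T$. We call {\em $K$-cap}
a function on $\T^n$ of the form
$$
\theta\longmapsto\Big(r^2-\sum_{j\in J}|\theta_j-b_j|_\T^2\Big)_+^{1/2},
$$
where $r\ge0$, $b\in\T^n$, and $J\subset\{1,\dots,n\}$ is such that $K$
contains the unit ball of the coordinate subspace $\R^J$. Here
$x_+:=\max\{x,0\}$.

\begin{lem}\label{caps}
Let $\varphi$ be a bounded function on $\T^n$ which is the supremum of a
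nonempty family of $K$-caps. Then
$$
\int\varphi\,d\nu\,\le\,\int\varphi\,d\mu+\Lambda(K).
$$
\end{lem}

\begin{Proof}{Proof.--}
Choose a cap $\varphi_\xi$ of the family for each zero $\xi$. It suffices to
bound $D^{-1}\sum_\xi m_\xi\,\varphi_\xi(\arg\xi)$ by the right-hand side.

Fix $\xi$, and let $r,b,J$ be the data of $\varphi_\xi$. Write
$\xi=e^{\ii\omega}$ with $\omega\in\C^n$, and lift $b$ to $\R^n$ so that
$|\Rea\omega_j-b_j|\le\pi$ for all $j$. For $N\ge1$ and $\zeta\in\C^n$ set
$$
q(\zeta):=r^2-\sum_{j\in J}(\zeta_j-b_j)^2,\qquad
F(\zeta):=\cosh\big(N\sqrt{q(\zeta)}\big)\prod_{j=1}^n
\bigg(\frac{\sin((\zeta_j-\omega_j)/2)}{(\zeta_j-\omega_j)/2}\bigg)^2.
$$
The function $F$ is entire, because $\cosh$ is even. In one variable, its
first factor is the classical window of van der Maas \cite{vdM54}.

Let $\zeta=\theta+\ii y$, and denote by a subscript $J$ the projection to
$\R^J$. We have $\Rea q=r^2-|(\theta-b)_J|^2+|y_J|^2$ and
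$|q|\le r^2+|(\theta-b)_J|^2+|y_J|^2$. The identity
$(\Rea\sqrt q)^2=(|q|+\Rea q)/2$ therefore gives
\begin{equation}\label{sqrt}
\big(r^2-|(\theta-b)_J|^2\big)_+\,\le\,\big(\Rea\sqrt{q(\zeta)}\big)^2
\,\le\,r^2+|y_J|^2.
\end{equation}
By the upper bound, there is a constant $C_N$ such that
$$
|F(\theta+\ii y)|\le C_N\,e^{N|y_J|+|y_1|+\dots+|y_n|}
\prod_{j=1}^n(1+|\theta_j|)^{-2}.
$$
The Paley--Wiener--Schwartz theorem \cite[Thm.~7.3.1]{Hor90} shows that the
Fourier transform of $F|_{\R^n}$ is supported in $NK+[-1,1]^n$. The series
$\sum_{u\in\Z^n}F(\zeta+2\pi u)$ converges locally uniformly on $\C^n$, and
the Fourier coefficients of its sum are, up to a constant factor, the values
of that transform on $\Z^n$. Hence the sum equals $g_\xi(e^{\ii\zeta})$ for a
Laurent polynomial $g_\xi$ with exponents in
$$
\cA_0:=\big(NK+[-1,1]^n\big)\cap\Z^n.
$$

At $\zeta=\omega$ all the terms with $u\ne0$ vanish. From
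$|\cosh s|\ge\sinh|\Rea s|$ and the lower bound in (\ref{sqrt}) we get
$|g_\xi(\xi)|\ge\sinh(N\varphi_\xi(\arg\xi))$, and so
$$
\max\{1,|g_\xi(\xi)|\}\ge\tfrac13\,e^{N\varphi_\xi(\arg\xi)}.
$$
For real $\theta$, each number $q(\theta+2\pi u)$ is real and at most
$\varphi(\theta)^2$. Therefore
$|g_\xi(e^{\ii\theta})|\le C\,e^{N\varphi(\theta)}$ with $C$ independent of
$N$ and $\theta$.

Now take $g:=c_0+\sum_\xi c_\xi\,g_\xi$ with coefficients of modulus $1$.
By Jensen's formula, the average of $\log|g(\xi)|$ over all such
coefficients is at least $\log\max\{1,|g_\xi(\xi)|\}$. So for some choice of
them,
$$
\frac1D\sum_\xi m_\xi\log|g(\xi)|\ge
\frac ND\sum_\xi m_\xi\,\varphi_\xi(\arg\xi)-\log3,
$$
while $\mah(g)\le N\int\varphi\,d\mu+O(1)$. Since $0\in K$, the set $\cA_0$
contains $0,e_1,\dots,e_n$, and (\ref{jensen}) applies. We divide it by $N$
and let $N\to\infty$. As $N^{-1}\Conv(\cA_0)$ tends to $K$, the lemma
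follows.
\end{Proof}

\begin{Proof}{Proof of the bound in Theorem~\ref{disc}.--}
Let $B=I_1\times\dots\times I_n$ be a product of arcs, with
$\emptyset\ne B\ne\T^n$, and let $\delta>0$. The function
$$
\varphi(\theta):=\max_{j\,:\,I_j\ne\T}
\big(\delta^2-\dist(\theta_j,\T\setminus I_j)^2\big)_+^{1/2}
$$
is a supremum of $Y$-caps with $\#J=1$, and it equals $\delta$ outside $B$.
In its integral over $B$, each index $j$ accounts for at most two quarter
discs of radius $\delta$, so
$\int_B\varphi\,d\mu\le n\cdot\frac1{2\pi}\cdot\frac{\pi\delta^2}2
=n\delta^2/4$. Lemma~\ref{caps} and (\ref{bodies}) give
$$
\delta\,(1-\nu(B))\le\delta\,(1-\mu(B))+\frac{n\delta^2}4+2\sqrt n\;\eta.
$$
With $\delta^2=8\eta/\sqrt n$ this becomes
\begin{equation}\label{deficit}
\mu(B)-\nu(B)\le\sqrt2\;n^{3/4}\eta^{1/2}.
\end{equation}
For $n=1$ we finish by applying (\ref{deficit}) to the complementary arc.

\smallskip

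Let $n\ge2$ and $I_j=(\alpha_j,\beta_j]$. We claim that
\begin{equation}\label{excess}
\nu(B)-\mu(B)\le\frac35\,\frac{n\delta}\pi+\frac{\sqrt{2\pi n}\;\eta}\delta
\qquad\mbox{for }0<\delta\le\frac\pi n.
\end{equation}
This is enough. Indeed, choose $\delta>0$ so that the two terms on the right
are equal. Their sum is then less than $1.39\,n^{3/4}\eta^{1/2}$. If this
$\delta$ exceeds $\pi/n$, the sum exceeds $1$ and bounds $\nu(B)-\mu(B)$
trivially.

Put $c:=\delta/3$. Suppose first that some $I_j$ has length less than $2c$.
Lemma~\ref{caps}, for $K=\B$ and the function
$(\delta^2-\dist(\theta_j,I_j)^2)_+^{1/2}$, gives
$$
\delta\,\nu(B)\le\Big(\frac1{3\pi}+\frac14\Big)\delta^2+\Lambda(\B).
$$
This implies (\ref{excess}), because
$\frac1{3\pi}+\frac14<\frac6{5\pi}\le\frac{3n}{5\pi}$.

Otherwise, the intervals $I_j':=[\alpha_j+c,\beta_j-c]$ are all nonempty.
For $t\in B$, let $b_j$ be the point of $I_j'$ nearest to $t_j$, so that
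$|t_j-b_j|\le c$, and consider the $\B$-cap
$$
\varphi_t(\theta):=\Big(\delta^2+\sum_{j=1}^n
\big(|t_j-b_j|^2-|\theta_j-b_j|_\T^2\big)\Big)_+^{1/2}.
$$
Since $\varphi_t(t)=\delta$, the function $\varphi:=\sup_{t\in B}\varphi_t$
is at least $\delta$ on $B$. Either $t_j=b_j$ or $b_j$ is an endpoint of
$I_j'$. Hence the $j$-th summand is at most
$$
p_j(\theta_j):=\max\big\{0,\ c^2-|\theta_j-\alpha_j-c|_\T^2,\
c^2-|\theta_j-\beta_j+c|_\T^2\big\},
$$
and $\int p_j\,d\mu\le\frac2{2\pi}\cdot\frac{4c^3}3=\frac{4\delta^3}{81\pi}$.
From $\varphi\le\delta+\sum_jp_j/(2\delta)$ we deduce that
$$
\int_B\varphi\,d\mu\le\delta\,\mu(B)+\frac2{81}\,\frac{n\delta^2}\pi.
$$

When $\theta_j\notin I_j$, the $j$-th summand is at most
$c^2-(c+\dist(\theta_j,I_j))^2$. Fix the other coordinates and put
$u:=\delta^{-2}\sum_{i\ne j}p_i(\theta_i)$. Then
$$
\int_{\T\setminus I_j}\varphi\,\frac{d\theta_j}{2\pi}\le
\frac{\delta^2}\pi\,G(u),\qquad
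G(u):=\int_{1/3}^\infty\Big(\frac{10}9+u-s^2\Big)_+^{1/2}ds.
$$
We have $G(0)=\frac59\arctan3-\frac16<0.53$. The difference $G(u)-G(0)$ is
the area of a part of a quarter annulus, and so it is at most $\pi u/4$. The
mean of $u$ is at most $4n\delta/(81\pi)\le4/81$. Summing over $j$,
$$
\int_{\T^n\setminus B}\varphi\,d\mu\le
\Big(0.53+\frac\pi{81}\Big)\frac{n\delta^2}\pi.
$$
Since $0.53+\frac{\pi+2}{81}<\frac35$, Lemma~\ref{caps} and (\ref{bodies})
yield (\ref{excess}).
\end{Proof}

\begin{Proof}{Proof of the bound in Theorem~\ref{pos}.--}
Take the single $\B$-cap with $b=t$, $r=\delta$ and $J=\{1,\dots,n\}$. The
region under its graph lies in a half ball of $\R^{n+1}$ of radius $\delta$.
The unit ball of $\R^k$ has volume at most $(2\pi e/k)^{k/2}$, so the
integral of the cap is at most $V\delta^{n+1}$ with
$$
V:=\frac1{2\,(2\pi)^n}\Big(\frac{2\pi e}{n+1}\Big)^{\frac{n+1}2}.
$$
Lemma~\ref{caps} gives $\nu(\{t\})\le V\delta^n+\sqrt{2\pi n}\,\eta/\delta$.
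Making the two terms equal, we obtain
$\nu(\{t\})\le2\,\big(V(2\pi n)^{n/2}\eta^n\big)^{1/(n+1)}$. It remains to
observe that
$V(2\pi n)^{n/2}\le\sqrt{\pi/(2n+2)}\;e^{(n+1)/2}\le e^{(n+1)/2}$.
\end{Proof}

\begin{Proof}{Proof of Lemma~\ref{res}.--}
We may suppose that the resultant in the statement is not zero. Let
$\ell\ge2$ be an integer, put $k:=\ell^2$, and consider the family
$$
\cA(\ell):=(\ell\cA_0,\,k\cA_1,\dots,k\cA_n),
$$
where $k\cA_i$ is the set of sums of $k$ elements of $\cA_i$. The sparse
resultant is multiplicative, up to sign, in each argument when the supports
are added \cite[Sec.~4]{DS15}. Thus
$$
\Res_{\cA(\ell)}(g^\ell,f_1^k,\dots,f_n^k)
=\pm\Res_{\cA_0,\dots,\cA_n}(g,f_1,\dots,f_n)^{\ell k^n}.
$$

Let $U_0,\dots,U_n$ be the groups of variables of $\Res_{\cA(\ell)}$. We
specialize only the first one, and set
$$
R_\ell:=\Res_{\cA(\ell)}(g^\ell,U_1,\dots,U_n)\in\C[U_1,\dots,U_n].
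$$
This polynomial is nonzero, and it is homogeneous of degree
$\ell k^{n-1}\MV_i(Q_0)$ in $U_i$ \cite[Sec.~3]{DS15}. Let $h(R_\ell)$ be
the logarithm of the largest modulus of its coefficients. Writing
$\|\cdot\|_1$ for the sum of the moduli of the coefficients, we have
$$
\ell k^n\log\big|\Res_{\cA_0,\dots,\cA_n}(g,f_1,\dots,f_n)\big|
\le h(R_\ell)+\ell k^{n-1}\sum_{i=1}^n\MV_i(Q_0)\log\|f_i^k\|_1.
$$
The polynomial $f_i^k$ has $O(k^n)$ coefficients, each bounded by
$\|f_i\|_{\sup}^k$. Hence
$\log\|f_i^k\|_1\le k\log\|f_i\|_{\sup}+O(\log k)$. In the appendix we show
that
\begin{equation}\label{rough}
\limsup_{\ell\to\infty}\frac{h(R_\ell)}{\ell k^n}\le D\,\mah(g).
\end{equation}
The lemma follows on dividing by $\ell k^n$ and letting $\ell\to\infty$.
\end{Proof}

\bigskip

The first two examples below complete the proofs of the theorems. Both use
the discrete Chebyshev polynomial $T_s$, for $1\le s\le d$. It has degree
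$s$ and is orthogonal on $\{0,\dots,d\}$ to all polynomials of smaller
degree. We normalize it by $T_s(0)=1$. Then $T_s(d)=(-1)^s$ and
$$
M:=\sum_{j=0}^dT_s(j)^2=\frac{(d+s+1)!\,(d-s)!}{(2s+1)\;d!^2},
$$
see \cite[Sec.~2.8]{Sze75}. If $d\to\infty$ and $s/d\to x\in(0,1)$,
Stirling's formula gives
$$
\frac{\log M}{2d}\longrightarrow
H(x):=\frac{(1+x)\log(1+x)+(1-x)\log(1-x)}2
=\sum_{j\ge1}\frac{x^{2j}}{2j(2j-1)}.
$$
Note that $H(x)<x^2$, and that $H(x)\sim x^2/2$ as $x\to0$. The relation
between discrete orthogonal polynomials and multiple roots at $1$ is well
known, see e.g.\ \cite{Kra04}.

\begin{exmpl}\label{ex1}
{\it Separated variables.}
By orthogonality, $p(z):=\sum_{j=0}^dT_s(j)\,z^j$ vanishes to order $s$ at
$1$. Its extreme coefficients are $\pm1$, and
$1\le\|p\|_{\sup}^2\le(d+1)M$. It plays here the role of the univariate
examples of \cite{AM96}. Take
$$
f_i:=p(-z_i),\qquad\cA_i:=\{0,e_i,\dots,d\,e_i\}.
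$$
All the directional resultants are $\pm1$, while $D=d^n$ and
$D_{w,i}=d^{n-1}|w_i|$. Hence
$\eta(f)=\sqrt n\,\log\|p\|_{\sup}/d\le\sqrt n\,H(x)+o(1)$.

For every $\beta<\pi$, the box $(-\pi,\beta]^n$ has $\nu$-measure at most
$(1-s/d)^n$. Letting $\beta\to\pi$ we get $\Dang(f)\ge1-(1-s/d)^n$. Any
admissible constant in Theorem~\ref{disc} is therefore at least
$$
\frac{1-(1-x)^n}{n^{1/4}\,H(x)^{1/2}},
$$
and this tends to $\sqrt2\,n^{3/4}$ as $x\to0$.

For $n=1$, the polynomials $p$ also show that the exponent in
Theorem~\ref{pos} is optimal. For $n\ge2$, separated variables only give a
mass of order $\eta^{n/2}$ at a point, and another construction is needed.
\end{exmpl}

\begin{exmpl}\label{ex2}
{\it Random systems with a multiple zero.}
Let $n\ge2$ and $\cA_i:=\{0,\dots,d\}^n$, so that $D=n!\,d^n$. Let $\Pi$ be
the orthogonal projection of $\C^{d+1}$ onto the space of values on
$\{0,\dots,d\}$ of the polynomials of degree less than $s$. Its kernel
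consists of the coefficient vectors of the multiples of $(z-1)^s$. Thus
$W:=\ker\Pi^{\otimes n}\subset\C^{\cA_i}$ is contained in the ideal
generated by $(z_1-1)^s,\dots,(z_n-1)^s$. Let $f_1,\dots,f_n$ be independent
standard complex Gaussian vectors of $W$. Their covariance matrix is
$I-\Pi^{\otimes n}$.

The only relevant directions are $v=\pm e_j$. For each of them, $\Res_v(f)$
is the value of the resultant $R$ of $n$ polynomials with support
$\cB:=\{0,\dots,d\}^{n-1}$ at independent Gaussian vectors of covariance
$$
\Sigma:=I-\gamma\,\Pi^{\otimes(n-1)},\qquad\gamma:=\Pi_{00}=\Pi_{dd}.
$$
The vector of values of $T_s$ lies in $\ker\Pi$, so $1-\gamma\ge1/M$. As
$\Pi$ has rank $s$, it follows that $\det\Sigma\ge M^{-s^{n-1}}$.

Order $\cB$ by an integral linear form $\lambda$ that is injective on it. By
the Cholesky factorization of $\Sigma$, the coefficient of index $a\in\cB$
of the $i$-th vector can be written as $\sigma_ac_{ia}$ plus a linear
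combination of the $c_{ib}$ with $\lambda(b)>\lambda(a)$. Here the $c_{ia}$
are independent standard complex Gaussians, $0<\sigma_a\le1$, and
$\prod_a\sigma_a^2=\det\Sigma$.

If $P$ is a polynomial in the $c_{ia}$, then $\E\log|P|$ does not increase
when $P$ is replaced by its initial form for some integral weights. This is
Jensen's formula along the orbits of the corresponding circle action, which
preserves the Gaussian measure. We apply this remark twice. First, $R$ is
homogeneous when the coefficients of index $a$ have weight $\lambda(a)$, so
the part of lowest weight of $\Res_v(f)$ is $R((\sigma_ac_{ia})_{i,a})$.
Second, the hyperplanes $a_i\in\Z$ and $a_i-a_j\in\Z$ define a coherent
unimodular triangulation of $[0,d]^{n-1}$. By
\cite[Ch.~8, Thm.~3.3]{GKZ94}, the corresponding initial form of $R$ is a
nonzero integer multiple of the product, over the simplices, of the
$n\times n$ determinants of the coefficients indexed by their vertices.
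There are $(n-1)!\,d^{n-1}$ simplices, and a point of $\cB$ lies in at most
$n!$ of them. Therefore
\begin{equation}\label{mean}
\E\log|\Res_v(f)|\ge n!\sum_a\log\sigma_a-O(d^{n-1})
\ge-\frac{n!}2\,s^{n-1}\log M-O(d^{n-1}).
\end{equation}
In particular, almost surely no directional resultant vanishes.

Now set
$$
X_v:=\frac1D\Big((n-1)!\,d^{n-1}\sum_{i=1}^n\log\|f_i\|_1
-\log|\Res_v(f)|\Big).
$$
Sombra's inequality $|R(u_1,\dots,u_n)|\le\prod_i\|u_i\|_1^{(n-1)!\,d^{n-1}}$
\cite[Lem.~1.3]{Som04} shows that $X_v\ge0$. Since
$D_{w,i}=(n-1)!\,d^{n-1}\sum_j|w_j|$, we get
$\eta(f)\le\frac12\sum_{v=\pm e_j}X_v$. From (\ref{mean}) and
$\E\|f_i\|_1\le(d+1)^n$ we conclude that
$$
\E\,\eta(f)\le n\,x^{n-1}H(x)+o(1).
$$
As $H(x)<x^2$, for large $d$ there is a system in $W^n$ with nonzero
directional resultants and $\eta(f)\le n\,(s/d)^{n+1}$. Its zero
$(1,\dots,1)$ has multiplicity at least $s^n$, and so
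$$
\nu(\{0\})\ge\frac{(s/d)^n}{n!}\ge
\frac1{n!}\Big(\frac{\eta(f)}n\Big)^{\frac n{n+1}}.
$$
Taking $x$ small makes $\eta(f)$ arbitrarily small. Hence the exponent in
Theorem~\ref{pos} cannot be increased.
\end{exmpl}

\begin{exmpl}
{\it Integer systems.}
Let each $\cA_i$ be the set of exponents of the monomials of degree at most
$d$, and let $f_i\in\Z[z_1,\dots,z_n]$ satisfy $\|f_i\|_1\le L$. Under our
standing assumption, the directional resultants are nonzero integers. Also
$D=d^n$ and
$D_{w,i}=\frac12d^{n-1}\big(\sum_j|w_j|+|\sum_jw_j|\big)\le\sqrt n\,d^{n-1}$.
Thus $\eta(f)\le n^{3/2}\log(L)/d$ and
$$
\Dang(f)\le\Big(\frac{2\,n^3\log L}d\Big)^{1/2}.
$$
For fixed $n$ and bounded coefficients, Theorem~\ref{pos} allows only
$O\big(d^{\frac{n^2}{n+1}}(\log d)^{\frac n{n+1}}\big)$ positive solutions.
\end{exmpl}

\begin{rem}
The exponent $1/2$ is not particular to boxes. Let $B\subset\T^n$ be a
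nonempty Borel set and let $B_\delta$ be its $\delta$-neighborhood.
Lemma~\ref{caps}, applied to $(\delta^2-\dist(\theta,B)^2)_+^{1/2}$, gives
$$
\nu(B)\le\mu(B_\delta)+\sqrt{2\pi n}\;\eta(f)/\delta.
$$
So the L\'evy--Prokhorov distance between $\nu$ and $\mu$ is at most
$(2\pi n)^{1/4}\eta(f)^{1/2}$.
\end{rem}

\section*{Appendix: The height of the specialized resultant}

We prove (\ref{rough}), keeping the notation of the proof of
Lemma~\ref{res}. As in the appendix of \cite{Som04}, we start from a
Canny--Emiris matrix. The difference is that the rows containing $g^\ell$
are estimated together rather than one at a time. We recall the
construction \cite{CE00}, \cite{DJS23} with some detail, because our family
of supports need not be essential.

\medskip

Generic linear forms $\lambda_0,\dots,\lambda_n$, used as liftings, define a
mixed subdivision of $Q_0+\dots+Q_n$. Its maximal cells are sums
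$F_0+\dots+F_n$ of faces with $\sum_i\dim F_i=n$. The same forms subdivide
$Q:=\ell Q_0+kQ_1+\dots+kQ_n$ into the cells $\ell F_0+kF_1+\dots+kF_n$.
These are the domains of linearity of the function
$\vartheta(y):=\min\sum_i\lambda_i(y_i)$, the minimum being over the
decompositions $y=y_0+\dots+y_n$ along the summands of $Q$.

Let $\cE:=(Q+\tau)\cap\Z^n$ for a small generic $\tau\in\R^n$, so that
$\#\cE=O(k^n)$. For $p\in\cE$, the point $p-\tau$ is interior to one cell.
Let $i$ be the largest index for which the $i$-th summand of this cell is a
point $a$. The row $p$ of the square matrix $\cM$, whose columns are also
indexed by $\cE$, is the coefficient vector of $z^{p-a}\sum_bU_{ib}z^b$.

The determinant of $\cM$ is not zero. Indeed, for the entry $U_{ib}$ in row
$p$ and column $p':=p-a+b$, replacing $a$ by $b$ in the optimal
decomposition of $p-\tau$ gives
$$
\vartheta(p'-\tau)\le\vartheta(p-\tau)-\lambda_i(a)+\lambda_i(b).
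$$
If equality holds, the new decomposition $(y_j)_j$ is optimal too. There is
then a linear form $u$ such that each $y_j$ minimizes $\lambda_j+u$ on the
$j$-th summand of $Q$. For $j\ne i$ the point $y_j$ is unchanged and lies in
the relative interior of its face, so $\lambda_j+u$ is constant on $F_j$.
These conditions determine $u$, hence the cell, and so $b=a$. It follows
that, after the substitution $U_{ib}=t^{\lambda_i(b)}$, the diagonal gives
the only term of lowest order in $t$ of $\det\cM$.

Next, $\ell\cA_0$ contains $0,e_1,\dots,e_n$, so its monomials separate the
$k^nD\ge1$ common zeros of $n$ general polynomials with supports
$k\cA_1,\dots,k\cA_n$. A general solvable system with supports $\cA(\ell)$
therefore has exactly one solution, which means that $\Res_{\cA(\ell)}$ is
irreducible \cite[Sec.~1]{DS15}. A solution $\xi$ gives the vector
$(\xi^p)_{p\in\cE}$ in the kernel of $\cM$. Thus
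$$
\det\cM=E\cdot\Res_{\cA(\ell)}
$$
for a nonzero polynomial $E$ with integer coefficients.

The rows with $i=0$ come from the cells in which $F_0$ is a vertex and
$P:=F_1+\dots+F_n$ is a sum of $n$ edges. The volumes of these lattice
parallelepipeds $P$ add up to $D$, and each of them gives $k^n\vol(P)$ rows.
So $\det\cM$ and $\Res_{\cA(\ell)}$ both have degree $k^nD$ in $U_0$, and
$E$ does not involve $U_0$.

\medskip

Now specialize $U_0$ to $g^\ell$. The rows attached to $P$ become the
coefficient vectors of
$$
z^q\,g^\ell,\qquad q\in S:=(kP+\tau)\cap\Z^n.
$$
Let $V_P$ be the Hermitian norm of their exterior product. When the other
variables have modulus $1$, each remaining row has norm at most
$\sqrt{\#\cE}$. The Mahler measure is additive and $\mah(E)\ge0$, so the
Hadamard--Fischer inequality gives
$$
\mah(R_\ell)\le\mah(E\,R_\ell)\le\sum_P\log V_P+O(k^n\log k).
$$
Moreover
$h(R_\ell)\le\mah(R_\ell)+\sum_i\deg_{U_i}(R_\ell)\log(1+\#U_i)$ by
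\cite[Lem.~1.1]{KPS01}, and the last sum is $O(\ell k^{n-1}\log k)$. Both
error terms are $o(\ell k^n)$, since $\log k=o(\ell)$. Hence (\ref{rough})
reduces to
\begin{equation}\label{szego}
\limsup_{\ell\to\infty}\frac{\log V_P}{\ell k^n}\le\vol(P)\,\mah(g).
\end{equation}
This is a form of the easy half of Szeg\H{o}'s limit theorem, and we prove it
by the usual comparison with a circulant matrix.

Fix an integer $c$ such that $Q_0$ lies in the interior of a translate of
$cP$, and put $k':=k+c\,\ell$. Let $\Gamma$ be the lattice spanned by the
edges of $P$. The set $S':=(kP+\tau+\ell Q_0)\cap\Z^n$ contains $S$ and all
the exponents that occur in our rows. It lies in the interior of a translate
of $k'P$, so its points are distinct modulo $k'\Gamma$. Let $Z$ be the group
of the points $z\in(\C^\times)^n$ with $z^a=1$ for all $a\in k'\Gamma$. It
has $(k')^n\vol(P)$ elements. By the orthogonality of characters, the map
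$u\mapsto(\#Z)^{-1/2}(u(z))_{z\in Z}$ is an isometric embedding of $\C^{S'}$
into $\C^Z$.

Under this embedding, our rows are the images of $\#S$ orthonormal vectors
by the diagonal operator with entries $g(z)^\ell$. So $V_P$ is at most the
product of the $\#S$ largest numbers $|g(z)|^\ell$, $z\in Z$. For every
$\epsilon>0$ this implies that
$$
\frac{\log V_P}\ell\le\sum_{z\in Z}\log\max\{|g(z)|,\epsilon\}
-(\#Z-\#S)\log\epsilon.
$$
Here $\#Z-\#S=o(k^n)$, because $\ell=o(k)$. The group $Z$ is a union of
cosets of the group of $k'$-torsion points, so it becomes equidistributed in
the unit polycircle. The left-hand side of (\ref{szego}) is therefore at
most $\vol(P)\int\log\max\{|g|,\epsilon\}\,d\mu$. Letting $\epsilon\to0$ we
obtain (\ref{szego}), and with it (\ref{rough}).

\end{document}
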